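\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Unequal minimum degree conditions for rainbow Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_n$ be graphs on the same set of $n$ vertices. Joos and Kim proved that if all of them have minimum degree at least $n/2$, then some Hamilton cycle takes one edge from each. Falgas-Ravry, Markstr\"om and R\"aty asked which vectors of unequal minimum degrees guarantee such a rainbow Hamilton cycle. We answer their question asymptotically. With the graphs listed in increasing order of minimum degree, the guarantee fails if $\delta(G_i)<i/2$ for even one $i$, and it holds as soon as $\delta(G_i)\geq(1+o(1))i/2$ for every $i$. For an initial segment of the colours no error term is needed. We also prove asymptotically optimal analogues for digraphs and for perfect matchings.
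\end{abstract}

\noindent{\small\textbf{Keywords:} extremal graph theory, rainbow Hamilton cycles, transversals, Dirac's theorem, minimum degree}

\section{Introduction}

Dirac's theorem~\cite{Dirac} states that a graph on $n\geq3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. P\'osa~\cite{Posa} discovered that much of this hypothesis is superfluous: many vertices may have small degree, provided the sorted degree sequence grows quickly enough. Our subject is a phenomenon of the same kind for the rainbow version of Dirac's theorem, with the colours playing the role of the vertices. We use the terminology of~\cite{FMR}.

\begin{definition}[Templates, rainbow subgraphs]
An $m$-colouring template on $V$ is a sequence $\mathbf G=(G_1,\dots,G_m)$ of graphs with vertex set $V$. A graph $F$ on $V$ is rainbow if its edges can be given distinct colours from $[m]$ so that an edge of colour $i$ lies in $G_i$. Templates of digraphs and their rainbow subdigraphs are defined in the same way.
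\end{definition}

\begin{definition}[Forcing sequences]
A sequence of integers $0\leq d_1\leq\dots\leq d_n\leq n-1$ is Hamilton-forcing if every $n$-colouring template $\mathbf G$ on $n$ vertices with $\delta(G_i)\geq d_i$ for all $i$ contains a rainbow Hamilton cycle.
\end{definition}

Aharoni~\cite{ADGMS} conjectured that the constant sequence $d_i=\lceil n/2\rceil$ is Hamilton-forcing. Cheng, Wang and Zhao~\cite{CWZ} proved this asymptotically, and Joos and Kim~\cite{JK} proved it exactly, together with a companion theorem for perfect matchings. Their work has been extended in many directions; see the survey~\cite{SWW}. Cheng and Staden~\cite{CS} obtained a stability version, and Cheng, Sun, Wang and Wei~\cite{CSWW} treated Hamilton paths. Bowtell, Morris, Pehova and Staden~\cite{BMPS} showed that minimum degree $(1/2+o(1))n$ allows one to prescribe the order of the colours. There are also versions for digraphs~\cite{CLSW}, for factors and trees~\cite{MMP}, and for hypergraphs~\cite{GHMPS}. All these results impose the same degree condition on every colour, at or close to the threshold for a single graph.

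Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR} studied how the minimum degrees of different colours can be traded against each other when one seeks a rainbow triangle. In~\cite[Section~3]{FMR} they raised the corresponding problem for Hamilton cycles: which normalised vectors $\frac1n(\delta(G_1),\dots,\delta(G_n))$ force a rainbow Hamilton cycle? They singled out the case in which $k$ colours have minimum degree at least $\alpha n$ and the others at least $\beta n$. One obstruction is easy to find.

\begin{proposition}\label{prop:necessary}
If $(d_1,\dots,d_n)$ is Hamilton-forcing, then $d_i\geq i/2$ for every $i$.
\end{proposition}
\begin{proof}
Suppose $d_i<i/2$, and fix a set $K$ of $d_i$ vertices. Let each of $G_1,\dots,G_i$ be the complete bipartite graph between $K$ and its complement, and let the other colours be complete. The degree conditions hold. A rainbow Hamilton cycle would have at least $i$ edges meeting $K$, but a cycle has at most $2|K|<i$ such edges.
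\end{proof}

Our main result is that, asymptotically, there is no other obstruction.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $n_0$ such that the following holds for $n\geq n_0$. Let $\mathbf G$ be an $n$-colouring template on $n$ vertices with
\[
\delta(G_i)\geq \frac i2\quad\text{for } i\leq\frac{\eps n}{8},
\qquad
\delta(G_i)\geq(1+\eps)\frac i2\quad\text{for } i>\frac{\eps n}{8}.
\]
Then $\mathbf G$ contains a rainbow Hamilton cycle.
\end{theorem}

Thus only a vanishing proportion of the colours need satisfy Dirac's condition. The average of the minimum degrees can be $(1/4+o(1))n$, half of what the Joos--Kim theorem requires. For $i\leq\eps n/8$ the bound is exactly best possible: for instance, $G_1$ and $G_2$ may be stars or perfect matchings. Theorem~\ref{thm:main} and Proposition~\ref{prop:necessary} immediately give the following answer to the question from~\cite{FMR}.

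\begin{corollary}\label{cor:profile}
Let $f:[0,1]\to[0,1)$ be non-decreasing, let $n$ be sufficiently large, and put $d_i=\lceil f(i/n)n\rceil$. If $\inf_x(f(x)-x/2)>0$, then $(d_i)$ is Hamilton-forcing. If $f(x)<x/2$ for some $x$, then it is not.
\end{corollary}

In particular, suppose that $\kappa n$ colours have minimum degree at least $\alpha n$ and the rest at least $\beta n$, where $0<\kappa<1$ and $0<\beta\leq\alpha<1$ are fixed. For large $n$ a rainbow Hamilton cycle is forced if
\[
\alpha>\frac12\qquad\text{and}\qquad\beta>\frac{1-\kappa}{2},
\]
and it is not forced if either inequality is reversed. The boundary is linear, whereas the boundary for rainbow triangles has jumps~\cite{FMR}.

The core of the proof is a theorem on digraphs, in which out-degrees and in-degrees may also be traded against each other.

\begin{theorem}\label{thm:digraph}
For every $\eps>0$ there is $n_0$ such that the following holds for $n\geq n_0$. If $D_1,\dots,D_n$ are digraphs on the same $n$ vertices and
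\[
\delta^+(D_i)+\delta^-(D_i)\geq i+\eps n\qquad\text{for every } i\in[n],
\]
then there is a rainbow directed Hamilton cycle.
\end{theorem}

It also yields a result of the same type for perfect matchings.

\begin{corollary}\label{cor:matching}
Let $\eps>0$ and let $n$ be even and sufficiently large. Every $(n/2)$-colouring template on $n$ vertices with $\delta(G_i)\geq i+\eps n$ for all $i$ contains a rainbow perfect matching.
\end{corollary}

Both statements are optimal up to the term $\eps n$, by the construction in Proposition~\ref{prop:necessary}. For digraphs, replace each edge by two opposite arcs. For matchings, take $|K|=i-1$.

We do not decide the sequences that fall between the bounds of Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main}. The error term cannot simply be deleted, because of a parity obstruction of the type that appears in~\cite{CS}.

\begin{construction}\label{con:parity}
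Let $n\geq4$ be even, and split $V$ into halves $A$ and $B$. Let $G_1$ consist of the complete graphs on $A$ and on $B$. Let each of $G_2,\dots,G_n$ be the complete bipartite graph between $A$ and $B$.
\end{construction}

Here $\delta(G_i)\geq i/2$ for all $i$. A rainbow Hamilton cycle would cross between $A$ and $B$ exactly $n-1$ times, which is impossible since $n-1$ is odd. We return to the exact problem in Section~\ref{sec:concluding}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Digraphs have no loops or parallel arcs, but opposite arcs are allowed. The minimum out-degree and in-degree are denoted by $\delta^+$ and $\delta^-$. For a bipartite graph $H$ with parts $A$ and $B$, we let $\delta_A(H)$ and $\delta_B(H)$ be the least degrees of vertices in $A$ and in $B$.

A \emph{linear forest} on $V$ is a graph with vertex set $V$ whose components are paths. Isolated vertices count as paths, so a linear forest with $m$ edges has $|V|-m$ paths. A vertex is \emph{covered} if it is not isolated. In a \emph{directed linear forest} all the paths are directed.

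Given a digraph $D$ and a directed linear forest $F$ on $V$, the \emph{contraction} $D/F$ has the paths of $F$ as its vertices. For distinct paths $P,Q$, it contains the arc $PQ$ when $D$ has an arc from the last vertex of $P$ to the first vertex of $Q$. Suppose $F$ is rainbow in $(D_1,\dots,D_n)$ with colour set $C$. Then a rainbow directed Hamilton cycle in $(D_i/F)_{i\notin C}$ expands to one in $(D_1,\dots,D_n)$.

\section{Minimum degree sequences forcing rainbow Hamilton cycles}

\subsection{Proof strategy}\label{sec:strategy}

We treat dense and sparse colours separately. The dense colours are the subject of Theorem~\ref{thm:digraph}, which is proved in Section~\ref{sec:dense}. The main point there is that a colour of small degree can be placed on an edge with one end wherever we please. The degree sequence then gives just enough control over the other ends to produce a fractional perfect matching. We round it to cover almost all vertices by a few long paths, and close these up using a small reserve of the densest colours.

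The sparse colours may have bounded degree, so approximate arguments do not apply to them. In Section~\ref{sec:sparse} we use a switching argument to prove the following exact result, which has no requirement that $|V|$ be large.

\begin{theorem}\label{thm:sparse}
Let $(G_1,\dots,G_m)$ be a template on $V$ with $\delta(G_i)\geq i/2$ for all $i$, and let $X\subseteq V$ satisfy $|X|\geq2m$. Then there is a rainbow linear forest with $m$ edges, each of which has at least one end in $X$.
\end{theorem}

We quote three standard results. The first is due to Ghouila-Houri~\cite{GH}. His theorem assumes strong connectivity, which follows from the degree condition below.

\begin{theorem}\label{thm:GH}
A digraph $D$ on $N\geq2$ vertices with $\delta^+(D)+\delta^-(D)\geq N$ has a directed Hamilton cycle.
\end{theorem}

A \emph{fractional perfect matching} of a hypergraph is a non-negative weighting of its edges in which the edges through each vertex have total weight $1$. We need Kahn's form~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

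\begin{theorem}\label{thm:Kahn}
For every $\rho>0$ there is $\xi>0$ with the following property. Suppose a $3$-uniform hypergraph on $3N$ vertices has a fractional perfect matching in which the edges through any two distinct vertices have total weight at most $\xi$. Then it has a matching with at least $(1-\rho)N$ edges.
\end{theorem}

The third is a consequence of the Azuma--Hoeffding inequality; see~\cite{McD}.

\begin{lemma}\label{lem:conc}
Let $S$ be a sum of at most $N$ independent indicator variables, or let $S=\sum_{i=1}^Nh(i,\pi(i))$, where $h:[N]^2\to[0,1]$ and $\pi$ is a uniformly random permutation of $[N]$. Then
\[
\mathbb P\big(|S-\mathbb ES|\geq N^{2/3}\big)\leq2\exp(-N^{1/3}/8).
\]
\end{lemma}

The second case includes the size of the intersection of a fixed set with a uniformly random set of given size. We always apply the lemma to polynomially many variables, so for large $N$ some outcome makes all their deviations smaller than $N^{2/3}$.

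We now deduce the remaining results from Theorems~\ref{thm:digraph} and~\ref{thm:sparse}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lfloor\eps n/8\rfloor$. For each colour $i>m$ and vertex $v$, fix a set $N_i(v)$ of exactly $d_i=\lceil(1+\eps)i/2\rceil$ neighbours of $v$ in $G_i$. Applying Lemma~\ref{lem:conc} to a random set of $2m\leq\eps n/4$ vertices, we find $X$ with $|X|=2m$ and
\[
|N_i(v)\cap X|\leq\frac{\eps d_i}{4}+n^{2/3}\qquad\text{for all } i>m\text{ and all } v.
\]

Let $F$ be the linear forest given by Theorem~\ref{thm:sparse} for this $X$ and the colours $1,\dots,m$. Every edge of $F$ meets $X$, so $\sum_{z\notin X}d_F(z)\leq m$. We also have $(1-\eps/4)(1+\eps)\geq1+\eps/2$. Hence, for all $i>m$ and all $v$,
\begin{align}
\sum_{z\in N_i(v)}\big(2-d_F(z)\big)
&\geq2|N_i(v)\setminus X|-m\notag\\
&\geq\Big(1+\frac\eps2\Big)i-m-2n^{2/3}
\geq(i-m)+\frac{\eps^2n}{16}-2n^{2/3}.\label{eq:slots}
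\end{align}

Orient the paths of $F$ independently and uniformly at random. A vertex $z$ is first on its path with probability $(2-d_F(z))/2$, and last with the same probability. Consider the number of paths starting in $N_i(v)$, and the number ending there. Each is a sum of independent indicators whose mean is half the left side of~\eqref{eq:slots}. By Lemma~\ref{lem:conc}, we may fix an orientation for which all these numbers are at least
\[
\frac{i-m}{2}+\frac{\eps^2n}{32}-2n^{2/3}.
\]

Let $D_i$ be obtained from $G_i$ by replacing every edge with two opposite arcs. For $j\in[n-m]$, put $D'_j=D_{m+j}/F$. These are $n-m$ digraphs on $n-m$ vertices. Since a path is not counted as its own neighbour,
\[
\delta^+(D'_j)+\delta^-(D'_j)\geq j+\frac{\eps^2n}{16}-4n^{2/3}-2\geq j+\frac{\eps^2}{32}(n-m).
\]
Theorem~\ref{thm:digraph} gives a rainbow directed Hamilton cycle in $(D'_j)$. Expanding the paths of $F$ and forgetting the orientation, we obtain a rainbow Hamilton cycle in $\mathbf G$.
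\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
By Lemma~\ref{lem:conc}, we can split the vertices into halves $A$ and $B$ so that in each $G_i$ every vertex has at least $(i+\eps n)/2-n^{2/3}$ neighbours in each half. Fix a bijection $\phi:A\to B$. Let $D_i$ be the digraph on $A$ whose arcs are the pairs $uv$ with $u\neq v$ and $u\phi(v)\in E(G_i)$. Then
\[
\delta^+(D_i)+\delta^-(D_i)\geq i+\eps n-2n^{2/3}-2\geq i+\eps|A|.
\]
The arcs of the cycle supplied by Theorem~\ref{thm:digraph} correspond to the edges of a rainbow perfect matching.
\end{proof}

\subsection{Proof of the dense case}\label{sec:dense}

Our first lemma is the step that uses the shape of the degree sequence. Passing from a fractional matching to an almost perfect one is a well-known method~\cite{AFHRRS}, and so is ordering the vertices by a dual weighting~\cite{KM}. The additional idea here is to give each colour its own position in the resulting order.

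\begin{lemma}\label{lem:matching}
Let $\eps,\rho>0$ and let $N$ be sufficiently large. Let $H_1,\dots,H_N$ be bipartite graphs with the same parts $A$ and $B$, both of size $N$. Suppose that
\[
\delta_A(H_j)+\delta_B(H_j)\geq j+\eps N\qquad\text{for every } j.
\]
Then there is a rainbow matching with at least $(1-\rho)N$ edges.
\end{lemma}

\begin{proof}
Let $r=\lfloor\eps N/2\rfloor$. A \emph{position} is a pair $(A,p)$ or $(B,p)$ with $p$ a positive integer. Call $(B,p)$ \emph{available} to colour $j$ if $p\leq\delta_A(H_j)-r$, and call $(A,p)$ available to $j$ if $p\leq\delta_B(H_j)-r$. At least $j+\eps N-2r\geq j$ positions are available to $j$. Taking the colours in increasing order, we can therefore give them distinct available positions.

Let $J_A$ be the set of colours $j$ that receive a position $(A,p_j)$, and $J_B$ the set of those that receive a position $(B,p_j)$. We have $p_j\leq N-r$ for all $j$, so $|J_A|,|J_B|\leq N-r$. As $|J_A|+|J_B|=N$, it follows that
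\begin{equation}\label{eq:J}
|J_A|\geq r\qquad\text{and}\qquad|J_B|\geq r.
\end{equation}

Call $f=(f_1,\dots,f_N)$ \emph{spread} if each $f_j$ is a probability distribution on $E(H_j)$ such that
\begin{enumerate}[(i)]
\item every edge has probability at most $1/r^2$;
\item the edges at any one vertex have total probability at most $1/r$.
\end{enumerate}
The \emph{load} of a vertex $v$ is $\ell_f(v)=\sum_j\sum_{e\ni v}f_j(e)$.

\begin{claim}\label{cl:weights}
For every $w:A\cup B\to\mathbb R$ there is a spread $f$ with
\[
\sum_vw(v)\ell_f(v)\leq\sum_vw(v).
\]
\end{claim}

\begin{proof}
List $A$ as $x_1,\dots,x_N$ and $B$ as $y_1,\dots,y_N$, both in non-increasing order of weight. Let $A_0$ and $B_0$ consist of the last $r$ vertices in these lists, and let $\bar w_A$ and $\bar w_B$ be their average weights.

Let $j\in J_B$. Every $x\in A_0$ has at least $\delta_A(H_j)-p_j\geq r$ neighbours in $H_j$ outside $\{y_1,\dots,y_{p_j}\}$. Select $r$ of the corresponding edges at each $x\in A_0$, and let $f_j$ be uniform on the $r^2$ selected edges. Each vertex lies in at most $r$ selected edges, so (i) and (ii) hold. For an edge drawn from $f_j$, the end in $A$ has expected weight $\bar w_A$, and the end in $B$ has weight at most $w(y_{p_j})$. For $j\in J_A$, define $f_j$ in the same way with the two sides interchanged.

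We obtain
\[
\sum_{y\in B}w(y)\ell_f(y)\leq\sum_{j\in J_B}w(y_{p_j})+|J_A|\,\bar w_B.
\]
The numbers $p_j$ with $j\in J_B$ are distinct. Hence the first term on the right is at most the total weight of the first $|J_B|$ vertices of $B$. The other $|J_A|$ vertices of $B$ have average weight at least $\bar w_B$, by~\eqref{eq:J}. So the right side is at most $\sum_{y\in B}w(y)$. The symmetric inequality holds for $A$, and adding the two proves the claim.
\end{proof}

The load vectors of spread sequences form a non-empty compact convex subset of $\mathbb R^{A\cup B}$. By Claim~\ref{cl:weights}, no hyperplane strictly separates this set from the all-ones vector. Hence some spread $f$ has $\ell_f(v)=1$ for every $v$.

Form the $3$-uniform hypergraph on $[N]\cup A\cup B$ whose edges are the triples $\{j,x,y\}$ with $xy\in E(H_j)$, and give such a triple the weight $f_j(xy)$. This is a fractional perfect matching. The triples through a given colour and a given vertex have total weight at most $1/r$, by (ii). Those through given $x\in A$ and $y\in B$ have total weight at most $N/r^2$, by (i). No other pair lies in a triple. Both bounds tend to $0$ as $N\to\infty$, so Theorem~\ref{thm:Kahn} gives a matching of at least $(1-\rho)N$ triples. This is the required rainbow matching.
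\end{proof}

The next lemma closes the cycle. Assigning colours to vertices to form an auxiliary digraph goes back to Joos and Kim~\cite{JK}, and a random assignment was used by Ferber, Han and Mao~\cite{FHM}.

\begin{lemma}\label{lem:finish}
Let $\eps>0$ and let $N$ be sufficiently large. Let $D_1,\dots,D_N$ be digraphs on the same $N$ vertices. Suppose that $\delta^+(D_i)\geq a$ and $\delta^-(D_i)\geq b$ for all $i$, where $a+b\geq(1+\eps)N$. Then there is a rainbow directed Hamilton cycle.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformly random bijection from the vertices to the colours. Let $D$ consist of the arcs $uv$ that belong to $D_{\pi(u)}$. Clearly $\delta^+(D)\geq a$. The expected in-degree of a vertex $v$ in $D$ is $\frac1N\sum_id^-_{D_i}(v)\geq b$. By Lemma~\ref{lem:conc}, some $\pi$ gives $\delta^-(D)\geq b-N^{2/3}$. For this $\pi$, Theorem~\ref{thm:GH} provides a directed Hamilton cycle in $D$. Giving the arc that leaves $u$ the colour $\pi(u)$ makes this cycle rainbow.
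\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
We may assume $\eps\leq1$. Write $a_i=\delta^+(D_i)$ and $b_i=\delta^-(D_i)$, and set
\[
\gamma=\frac{\eps^2}{20},\qquad
t=\Big\lceil\frac{128}{\eps\gamma}\Big\rceil,\qquad
N=\Big\lfloor\frac{(1-\gamma)n}{t}\Big\rfloor,\qquad
u=n-tN.
\]
Then $\gamma n\leq u<\gamma n+t$, so $u\leq\eps^2n/18$ for large $n$.

We first reserve some colours. At least $\eps n/2$ colours satisfy $i\geq(1-\eps/2)n$, and these have $a_i+b_i\geq(1+\eps/2)n$. Divide $[0,n]$ into $\lceil8/\eps\rceil\leq9/\eps$ intervals of length at most $\eps n/8$. One interval contains $a_i$ for at least $\eps^2n/18$ of these colours. Let $T$ consist of $u$ such colours, and put $a=\min_{i\in T}a_i$ and $b=\min_{i\in T}b_i$. A colour $i\in T$ with $b_i=b$ has $a_i\leq a+\eps n/8$, and so
\begin{equation}\label{eq:ab}
a+b\geq\Big(1+\frac{3\eps}{8}\Big)n.
\end{equation}

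Next, partition the vertex set $V$ at random into parts $U,V_1,\dots,V_t$ with $|U|=u$ and $|V_s|=N$ for each $s$. By Lemma~\ref{lem:conc}, we may fix a partition in which every part $W$, colour $i$ and vertex $v$ satisfy
\begin{equation}\label{eq:inherit}
|N^+_{D_i}(v)\cap W|\geq\frac{a_i|W|}{n}-n^{2/3},
\qquad
|N^-_{D_i}(v)\cap W|\geq\frac{b_i|W|}{n}-n^{2/3}.
\end{equation}

\begin{claim}\label{cl:forest}
There is a rainbow directed linear forest on $V$ whose colour set is exactly $[n]\setminus T$ and which covers at most $\eps u/32$ vertices of $U$.
\end{claim}

\begin{proof}
List the colours outside $T$ as $i_1<\dots<i_{tN}$, and note that $i_q\geq q$. Fix $s\in[t-1]$. For $j\in[N]$, let $H_j$ be the bipartite graph formed by the arcs of colour $i_{(j-1)t+s}$ that go from $V_s$ to $V_{s+1}$. By~\eqref{eq:inherit},
\begin{align*}
\delta_{V_s}(H_j)+\delta_{V_{s+1}}(H_j)
&\geq\big((j-1)t+\eps n\big)\frac Nn-2n^{2/3}\\
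&=(j-1)\Big(1-\frac un\Big)+\eps N-2n^{2/3}
\geq j+\frac{\eps N}{2}.
\end{align*}
The last step uses $j\leq N$ and $u/n\leq\eps/18$. Lemma~\ref{lem:matching}, with $\rho=1/t$, gives a rainbow matching of at least $(1-1/t)N$ arcs from $V_s$ to $V_{s+1}$.

Different values of $s$ use disjoint sets of colours, and every arc goes from one part to the next. So the union of the $t-1$ matchings is a rainbow directed linear forest. It covers no vertex of $U$ and has at least $(t-2)N$ arcs. The number $p$ of colours outside $T$ that it misses therefore satisfies
\[
p\leq2N\leq\frac{2n}{t}\leq\frac{\eps u}{64}.
\]

In each missing colour, every vertex of $U$ is joined by an arc, in one direction or the other, to at least $(\eps u-2n^{2/3})/2>2p$ vertices of $U$. This follows from~\eqref{eq:inherit} and $a_i+b_i\geq\eps n$. We can therefore greedily choose $p$ vertex-disjoint arcs inside $U$, one in each missing colour. Adding them to the forest covers $2p\leq\eps u/32$ vertices of $U$.
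\end{proof}

Let $F$ be the forest from Claim~\ref{cl:forest}. It has $tN$ arcs and hence $u=|T|$ paths. All but at most $\eps u/32$ vertices of $U$ are isolated in $F$. Counting only neighbours among these isolated vertices, we see from~\eqref{eq:inherit} that every $i\in T$ satisfies
\[
\delta^+(D_i/F)\geq\frac{au}{n}-n^{2/3}-\frac{\eps u}{32},
\qquad
\delta^-(D_i/F)\geq\frac{bu}{n}-n^{2/3}-\frac{\eps u}{32}.
\]
By~\eqref{eq:ab}, these two lower bounds sum to at least
\[
\Big(1+\frac{5\eps}{16}\Big)u-2n^{2/3}\geq\Big(1+\frac\eps4\Big)u.
\]
Lemma~\ref{lem:finish} gives a rainbow directed Hamilton cycle in $(D_i/F)_{i\in T}$. Expanding the paths of $F$ completes the proof.
\end{proof}

\subsection{Proof of the sparse case}\label{sec:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We use induction on $m$; the case $m=0$ is trivial. Let $m\geq1$, and suppose that the required forest does not exist.

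Call a pair $(F,c)$ \emph{admissible} if $c\in[m]$ and $F$ is a rainbow linear forest, with colour set $[m]\setminus\{c\}$, all of whose edges meet $X$. By induction there is an admissible pair with $c=m$. Choose an admissible pair so that
\begin{enumerate}[(a)]
\item $F$ covers as many vertices as possible;
\item subject to (a), $c$ is as large as possible.
\end{enumerate}

The forest $F$ covers at most $2(m-1)$ vertices, so some $x\in X$ is isolated in $F$. Put $Z=N_{G_c}(x)$, so that $|Z|\geq c/2$. Every $z\in Z$ has $d_F(z)=2$. Otherwise, adding $xz$ in colour $c$ would give the required forest.

\begin{claim}\label{cl:switch}
Let $z\in Z$, and let $zy$ be an edge of $F$, with colour $c'$. Then $d_F(y)=1$ and $c'<c$.
\end{claim}

\begin{proof}
Delete $zy$ and add $xz$ in colour $c$, and call the result $F'$. The degree of $z$ is unchanged and $x$ is a leaf of $F'$, so $F'$ is a linear forest. The new edge meets $X$, and hence $(F',c')$ is admissible.

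The forest $F'$ covers $x$, together with every vertex covered by $F$ except possibly $y$. By (a), it does not cover $y$, which means that $d_F(y)=1$. Thus $F'$ and $F$ cover equally many vertices. Since $c'\neq c$, condition (b) gives $c'<c$.
\end{proof}

All vertices of $Z$ have degree $2$ in $F$, so Claim~\ref{cl:switch} shows that no edge of $F$ has both ends in $Z$. Therefore $Z$ meets exactly $2|Z|\geq c$ edges of $F$. These edges have distinct colours, and by the claim all of those colours lie in $[c-1]$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} determines the Hamilton-forcing sequences up to a factor $1+o(1)$ in each coordinate. The exact problem remains open. Proposition~\ref{prop:necessary} and Construction~\ref{con:parity} show that the conditions in the following question are necessary, and we know of no further obstruction.

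\begin{question}\label{q:exact}
Let $n$ be large, and let $d_1\leq\dots\leq d_n$ satisfy $d_i\geq i/2$ for all $i$. Suppose also that $d_1\geq n/2$ or $d_n>n/2$. Must $(d_1,\dots,d_n)$ be Hamilton-forcing?
\end{question}

The case $d_1\geq n/2$ is the theorem of Joos and Kim. A proof of the remaining case would have to deal with templates in which the bound is tight at every scale at once. An example is obtained by taking $V=[n]$ and letting $G_i$ consist of all pairs that meet $\{1,\dots,\lceil i/2\rceil\}$. Such a template leaves no room for the random set $U$ used in Section~\ref{sec:dense}.

The obstruction in Proposition~\ref{prop:necessary} makes sense for any spanning graph $H$. Let $\tau_i(H)$ be the least number of vertices needed to meet $i$ edges of $H$. A non-decreasing sequence $(d_i)$ that forces a rainbow copy of $H$ must satisfy $d_i\geq\tau_i(H)$ for every $i$. Hamilton cycles have $\tau_i=\lceil i/2\rceil$ and perfect matchings have $\tau_i=i$, and we have shown that these bounds are asymptotically sufficient in both cases.

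\begin{problem}
Determine, asymptotically, the minimum degree sequences that force a rainbow copy of a given spanning tree of bounded degree.
\end{problem}

Finally, our proof is free to choose which colour goes on which edge of the cycle. It would be interesting to know how unequal the minimum degrees can be when the cyclic order of the colours is prescribed, as in~\cite{BMPS}.

\begin{thebibliography}{99}

\bibitem{ADGMS} R.~Aharoni, M.~DeVos, S.~Gonz\'alez Hermosillo de la Maza, A.~Montejano and R.~\v S\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} 2020:2.

\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{BMPS} C.~Bowtell, P.~Morris, Y.~Pehova and K.~Staden, Universality for transversal Hamilton cycles, arXiv:2310.04138.

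\bibitem{CLSW} Y.~Cheng, H.~Li, W.~Sun and G.~Wang, Transversal Hamilton cycles in digraph collections, preprint, 2025.

\bibitem{CS} Y.~Cheng and K.~Staden, Stability of transversal Hamilton cycles and paths, arXiv:2403.09913.

\bibitem{CSWW} Y.~Cheng, W.~Sun, G.~Wang and L.~Wei, Transversal Hamilton paths and cycles, arXiv:2406.13998.

\bibitem{CWZ} Y.~Cheng, G.~Wang and Y.~Zhao, Rainbow pancyclicity in graph systems, \emph{Electron. J. Combin.} 28 (2021).

\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{FMR} V.~Falgas-Ravry, K.~Markstr\"om and E.~R\"aty, Minimum degree conditions for rainbow triangles, arXiv:2305.12772.

\bibitem{FHM} A.~Ferber, J.~Han and D.~Mao, Dirac-type problem of rainbow matchings and Hamilton cycles in random graphs, preprint, 2022.

\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

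\bibitem{GHMPS} P.~Gupta, F.~Hamann, A.~M\"uyesser, O.~Parczyk and A.~Sgueglia, A general approach to transversal versions of Dirac-type theorems, arXiv:2209.09289.

\bibitem{JK} F.~Joos and J.~Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.

\bibitem{Kahn} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.

\bibitem{MMP} R.~Montgomery, A.~M\"uyesser and Y.~Pehova, Transversal factors and spanning trees, \emph{Adv. Comb.} 2022:3.

\bibitem{Posa} L.~P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

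\bibitem{SWW} W.~Sun, G.~Wang and L.~Wei, Transversal structures in graph systems: a survey, arXiv:2412.01121.

\end{thebibliography}

\end{document}
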